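\documentclass[letterpaper,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Long-range charge-density-wave order of a two-leg ladder in mixed-dimensional fermionic cold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a mixed-dimensional system of cold atoms, one species can set the interactions of the other. For a two-leg Hubbard ladder immersed in a two-dimensional Fermi gas, a charge-density-wave instability has been predicted by replacing the gas with a static interaction of second order in the inter-species coupling $U_{cl}$. In this article we keep the gas exactly, with all orders in $U_{cl}$ and full retardation. We prove that the half-filled ladder has true long-range order at zero temperature when its hopping is small and its mean potential on the gas is compensated. Near half filling of the gas, the order occurs for every $U_{cl}\neq0$ if the ladder repulsion lies below an explicit threshold. At strong coupling it occurs for every filling of the gas. The threshold is asymptotically exact, approaching $0.96\,U_{cl}^2/t_c$ at weak coupling and $2|U_{cl}|$ at strong coupling, with $t_c$ the hopping of the gas. The proof rests on an additivity estimate for the free energy, which permits a Peierls argument although the gas is gapless.
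\end{abstract}

\maketitle

Species-selective optical lattices have made it possible to confine the components of an ultracold mixture to different dimensions \cite{Lamporesi,Schafer}. The higher-dimensional component then serves as a medium, and the interaction it transmits can be adjusted through its density and the inter-species coupling \cite{Nishida}.

A basic example was proposed by Huang, Irwin and Tsai \cite{Huang}, who immersed a two-leg Hubbard ladder in a free two-dimensional (2D) lattice Fermi gas. They expanded to second order in $U_{cl}$, dropped retardation, and integrated one-loop renormalization group (RG) equations. The flows indicate a charge density wave (CDW) near half filling, which recedes as the gas is doped. Functional RG was later applied to a chain \cite{Okamoto20} and to a layer \cite{Okamoto17}, again with a perturbative mediated interaction. Bosonization and Monte Carlo studies show that retardation can change the order of a chain on a metal \cite{Cazalilla,Danu}. To our knowledge, long-range order has not been proved for any of these microscopic models.

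The closest rigorous results concern heavy and light fermions on the same lattice. Kennedy and Lieb proved checkerboard order for immobile heavy particles \cite{KL}, and quantum Pirogov-Sinai theory extends it to small hopping at strong coupling \cite{BKU,DFF}. That theory needs exponentially decaying effective interactions, which a ladder cannot provide because it does not open a gap in the surrounding gas. Reflection positivity \cite{FL} would require a flux $\pi$ per plaquette \cite{Lieb}. A recent stability theorem for gapless magnets \cite{Yin} needs a macroscopic energy barrier, which is absent in one dimension.

Here we prove CDW order in the two-species system itself. We first bound the cost of defects for immobile ladder atoms, in the spirit of Ref.~\cite{KL}. We then show that pieces of two ladders can be exchanged at almost no cost in free energy, even when the pieces are fully quantum. This is the new ingredient. It leads to a space-time Peierls argument of the kind introduced in Refs.~\cite{Ginibre,FL}.

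We set $t_c=1$ and abbreviate $U=U_l$, $V=U_{cl}$ and $\mu=\mu_{2D}$. The gas atoms $c_{\bm r\alpha}$, $\alpha=\uparrow,\downarrow$, move on the square lattice, with $h_{\bm r\bm r'}=-1$ between nearest neighbors. The rows $y=1,2$ form the \emph{strip}, and the ladder occupies $\ell$ consecutive columns of it. For a ladder site $i=(x,y)$ with occupation $n^l_i$, let $m_i=n_i^l-1$. The Hamiltonian is
\begin{align}
H={}&\sum_{\bm r\bm r'\alpha}(h-\mu)_{\bm r\bm r'}c^\dagger_{\bm r\alpha}c_{\bm r'\alpha}+H_t\nonumber\\
&+\sum_i\Big[\frac U2m_i^2-\mu_lm_i+(Vm_i+v)(n^c_i-1)\Big].
\label{H}
\end{align}
Here $H_t$ contains the leg and rung hoppings of the ladder, with magnitudes at most $t>0$, and $v$ is the mean potential felt by the gas on the ladder. The bare coupling $Vn^ln^c$ of Ref.~\cite{Huang} has $v=V$. We assume that a species-selective potential nearly cancels this term, so that $v$ is small. Both choices give the same mediated interaction at order $V^2$.

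The gas is placed in a box, which is sent to infinity at fixed $\ell$ and inverse temperature $\beta$. This limit exists because the Dyson series in the bounded ladder terms converges uniformly. Constants $C$ never depend on $\ell$, $\beta$ or $t$.

The CDW is described by $s_i=\epsilon_im_i$, with $\epsilon_i=(-1)^{x+y}$. The two perfect patterns $P^\pm$, given by $s\equiv\pm1$, are exchanged by the mirror $y\to3-y$, which is a symmetry of $H$. Plaquette $x$ consists of columns $x$ and $x+1$. It is \emph{good} if its four $s_i$ are all $+1$ or all $-1$, and \emph{bad} otherwise.

Integrating out the two half-planes gives the free propagator $g$ on the strip,
\begin{equation}
g^{-1}=i\omega+\mu-K,\qquad K(k)=-2\cos k+z(k)-\sigma_x .
\end{equation}
The Pauli matrix $\sigma_x$ acts on the leg index, and $z$ is the root with $|z|<1$ of $z+1/z=w\equiv i\omega+\mu+2\cos k$. The eigenvalues of $g$ are $z/(1\pm z)$. Let a bar denote the average over $k$ and the two signs, and let $z_r$ be the Fourier coefficients of $z$. We define, at $\mu=0$,
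\begin{align}
U_-&=-\int\frac{d\omega}{\pi}\,\ln\overline{(1+V^2|g|^2)^{-1}},\nonumber\\
U_+&=\int\frac{d\omega}{\pi}\,\ln\big(1+V^2\,\overline{|g|^2}\big),
\label{Upm}
\end{align}
so that $0<U_-\le U_+$ for $V\ne0$. For general $\mu$ we set
\begin{equation}
\mu_l^*=\mu\,{\rm sgn}V+\frac V\pi\int d\omega\,{\rm Re}\,\frac{z_0}{(i\omega+\mu)^2-V^2}.
\end{equation}

Our main result holds around any reference point $(U,V,\mu^0,\mu_l^0)$ of one of two kinds:

(a) $V\neq0$, $U<U_-(V)$ and $\mu^0=\mu_l^0=0$;

(b) $|V|\ge V_0$, $U\le2|V|-V_0$, $|\mu^0|\le4$ and $\mu^0_l=\mu_l^*(V,\mu^0)$, where $V_0$ is an absolute constant.

\noindent\emph{For each such point there are $\lambda>0$, $R_0$ and $C$ with the following property. If $t$, $|v|$, $|\mu-\mu^0|$ and $|\mu_l-\mu_l^0|$ are at most $\lambda$, then}
\begin{equation}
\liminf_{\beta\to\infty}\ \epsilon_i\epsilon_j\langle m_im_j\rangle\ge1-Ct^{1/4}
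\label{main}
\end{equation}
\emph{for every $\ell$ and all sites $i,j$ at least $R_0$ columns from the ends.} Conversely, \emph{for $\mu=\mu_l=v=0$, $U>U_+$ and any $t$,}
\begin{equation}
\limsup_{\beta\to\infty}\frac1{2\ell}\sum_i\langle m_i^2\rangle\le\frac{12\,t}{U-U_+}.
\label{converse}
\end{equation}
The left side of Eq.~(\ref{converse}) bounds the squared CDW order parameter. We shall see that $U_+/U_-\to1$ at both weak and strong coupling.

The derivation uses some elementary bounds on $z$. With $\Delta=1/z-z$ we have $\Delta^2=w^2-4$, $dz/dw=-z/\Delta$ and $d^2z/dw^2=2/\Delta^3$. The $k$ derivatives therefore obey $|z'|\le2|\sin k|/|\Delta|$ and $|z''|\le8\sin^2k/|\Delta|^3+2/|\Delta|$. Also $|\Delta|^2\ge2\min_\pm|w\pm2|\ge2|\omega|$. Taking $\cos k$ as the integration variable gives, for $|\omega|\le1$ and uniformly in $\mu$,
\begin{equation}
\|z'\|_{4/3}\le C,\qquad \|z''\|_p\le C|\omega|^{1/p-3/2}\quad(p=1,\tfrac43).
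\label{zbound}
\end{equation}
For $|\omega|\ge1$, the functions $z$, $z'$ and $z''$ are $O(1/|\omega|)$. The H\"older and Hausdorff-Young inequalities then yield $\sum_r|z_r|\le C$ and
\begin{equation}
q(\omega)\equiv\sum_r(1+|r|)|z_r|\le C\min\big(|\omega|^{-3/4},|\omega|^{-1}\big).
\label{q}
\end{equation}

We begin with immobile ladder atoms and $v=0$. Let $s$ differ from $P^+$ at finitely many sites. As $\beta\to\infty$ and then $\ell\to\infty$, its free energy relative to $P^+$ tends to
\begin{align}
W(s)={}&-\int\frac{d\omega}{\pi}\ln\big|\det[1-VG_P(m-\epsilon)]\big|\nonumber\\
&+\sum_i\Big[\frac U2(m_i^2-1)-\mu_l(m_i-\epsilon_i)\Big],
\end{align}
where $G_P=(g^{-1}-V\epsilon)^{-1}$. Both limits follow by dominated convergence, since the integrand is $O(\omega^{-2})$ at large $\omega$ and at most logarithmic at small $\omega$. We claim that at each reference point
\begin{equation}
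W(s)\ge\kappa\,b(s)
\label{classical}
\end{equation}
for some $\kappa>0$, where $b(s)$ counts the bad plaquettes.

In case (a), particle-hole symmetry gives $\epsilon g\epsilon=-g^\dagger$, so $\Gamma=-Vg\epsilon$ is anti-Hermitian. The matrix $Q=\Gamma(1+\Gamma)^{-1}=-VG_P\epsilon$ then satisfies $Q+Q^\dagger=2Q^\dagger Q$. With $u=1-s$, the squared modulus of the determinant in $W$ is $\det Y$, where $Y=(1-Qu)^\dagger(1-Qu)$. The diagonal entries $Y_{ii}=1-u_i(2-u_i)(Q^\dagger Q)_{ii}$ equal $1$ if $s_i=\pm1$, and $\overline{(1+V^2|g|^2)^{-1}}$ if $s_i=0$. Hadamard's inequality $\det Y\le\prod_iY_{ii}$ thus gives
\begin{equation}
W(s)\ge\tfrac12(U_--U)\,n_0,
\label{zeros}
\end{equation}
with $n_0$ the number of sites where $s_i=0$.

If $n_0=0$, let $\pi_\pm$ project on the sites with $s_i=\pm1$. Then $Y=1-2(\pi_+Q\pi_-+{\rm H.c.})$, and
\begin{equation}
\det Y=\det(1-4\pi_-Q^\dagger\pi_+Q\pi_-)\le e^{-4\sum|Q_{ij}|^2},
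\end{equation}
where the sum runs over pairs with $s_i=1$ and $s_j=-1$. For nearest neighbors $|Q_{ij}|=|V|/\omega^2+O(|\omega|^{-3})$. Each bond with unequal spins therefore costs at least some $\kappa_1>0$, and there are at least $b(s)$ such bonds. For general $s$, replacing the zeros by $+1$ changes $W$ and $b$ by at most $Cn_0$, so $W\ge\kappa_1b-Cn_0$. A convex combination with Eq.~(\ref{zeros}) proves Eq.~(\ref{classical}).

In case (b) all constants $C$ are absolute, and $|\mu_l^*|\le C$. Cutting the four gas bonds at a site changes the energy by at most $4$, and an isolated site contributes $-|Vm_i-\mu|$ plus a constant. Replacing $s_i=0$ by $s_i=1$ thus lowers $W$ by at least $|V|-U/2-C\ge1$ if $V_0$ is large. It changes $b$ by at most $2$, so we may assume $m_i=\pm1$. With $e_i=i\omega+\mu-Vm_i$, the gas energy has the convergent expansion
\begin{equation}
\int\frac{d\omega}{\pi}\,{\rm Re}\Big[-\sum_i\ln e_i+\sum_{n\ge1}\frac1n{\rm tr}(e^{-1}K)^n\Big],
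\end{equation}
from which the value for $P^+$ is to be subtracted. The logarithm and the $n=1$ term give $\mu_l^*\sum_im_i$, which the chemical potential cancels. The part of the $n=2$ term without $z$ gives $-1/|V|$ for each bond with $m_i\ne m_j$ and zero for the other bonds. It contributes at least $b/|V|$ to $W$.

The remaining terms are sums over closed paths, and we pair each path with its mirror image. If the columns spanned by a path meet no bad plaquette, $s$ equals $P^+$ or $P^-$ there, and the pair has the same weight as in $P^+$. A path with horizontal steps $r_1,\dots,r_n$ has at most $2+\sum_j|r_j|$ translates whose span meets a given plaquette. By Eq.~(\ref{q}), the remainder is at most
\begin{equation}
Cb\int d\omega\Big[\frac{q}{\omega^2+V^2}+\sum_{n\ge3}\frac{(1+q)\,C^n}{(\omega^2+V^2)^{n/2}}\Big]\le Cb\,\frac{\ln|V|}{V^2}.
\end{equation}
This proves Eq.~(\ref{classical}) with $\kappa=1/(2|V|)$.

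Suppose now that $s$ differs from $P^+$ at $n_s$ sites. By eigenvalue interlacing, the two configurations hold numbers of gas atoms that differ by at most $2n_s$. Hence $W$ is Lipschitz in $\mu$ with constant $2n_s$, and the same is true in $\mu_l$. Within $\lambda$ of a reference point we therefore have
\begin{equation}
W(s)\ge\kappa\,b(s)-4\lambda n_s .
\label{classical2}
\end{equation}

We now turn to mobile ladder atoms. To \emph{freeze} a column means to delete the ladder hoppings attached to it, set $v=0$ on it, and fix its ladder occupation numbers. A \emph{layout} is a finite ladder with some columns frozen. Its free energy $F$ is measured from that of the free gas. Let two layouts $(A|B)$ and $(A'|B')$ be cut at the same place, and let them be frozen and identical in a \emph{window} of $L$ columns on each side of the cut. We claim that
\begin{equation}
\big|F(A|B)+F(A'|B')-F(A|B')-F(A'|B)\big|\le\delta_L ,
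\label{exchange}
\end{equation}
where $\delta_L\to0$ as $L\to\infty$. For $|v|\le1$ and $\beta\ge1$, the bound $\delta_L$ depends only on $L$ and $V$.

To prove this, take one copy of the gas for each layout, and place the cut between $x=0$ and $x=1$. To every strip site, for each copy and spin, attach an auxiliary level at the Fermi energy. Its hopping amplitude is $\gamma_r=\gamma r^{-5/4}$, where $r=1,2,\dots$ counts columns from the cut. These terms have total norm at most $C\gamma$, so they change the left side of Eq.~(\ref{exchange}) by at most $C\gamma$.

Let $c_p$ be the two-component vector formed by the copies at site $p$, with spin suppressed. Let $X$ be the finite set of sites outside the window that belong to either ladder. The coupling on $X$ is $\sum_ic_i^\dagger M_ic_i$, where $M_i$ is a diagonal $2\times2$ matrix of commuting ladder operators, with $\|M_i\|\le|V|+1$. All other terms involving $c$ form a one-body Hamiltonian $h_0$, which is the same for both copies.

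For $x>0$ we replace $M_i$ by $e^{\theta J}M_ie^{-\theta J}$, where $J=\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$. No ladder atom can cross the window, so $\theta=\pi/2$ exchanges $B$ and $B'$. It suffices to bound the $\theta$ derivative of the total free energy.

Let $f_p=1$ for $x>0$ and $f_p=0$ otherwise, on all gas and auxiliary sites. The rotation is generated by $N=\sum_pf_pc_p^\dagger Jc_p$. In a finite box $\langle[N,H(\theta)]\rangle=0$, and therefore
\begin{equation}
\frac{dF}{d\theta}=-\frac2\beta\sum_\omega{\rm tr}\big(\mathcal G\,[f,h_0]J\big).
\label{dF}
\end{equation}
Here $\mathcal G(i\omega)$ is the exact Green's function of the doubled gas, and the sum is over fermionic Matsubara frequencies.

We need two bounds on $\mathcal G$. Give operators the inner product $\langle\{O_1^\dagger,O_2\}\rangle$, for which $\mathcal L=[H(\theta),\,\cdot\,]$ is self-adjoint and $\mathcal U\phi=\sum_pc_p^\dagger\phi_p$ is an isometry. The Lehmann representation reads $\mathcal G=\mathcal U^\dagger(i\omega-\mathcal L)^{-1}\mathcal U$, so $\|\mathcal G\|\le1/|\omega|$. The equation of motion is $\mathcal L\mathcal U=\mathcal Uh_0+\mathcal V$, with $\mathcal V\phi=\sum_{i\in X}c_i^\dagger M_i\phi_i$ and $\|\mathcal V\|\le|V|+1$. Using it twice, with $G_0=(i\omega-h_0)^{-1}$, we find
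\begin{align}
S&\equiv\mathcal G-G_0=G_0TG_0,\nonumber\\
T&=\mathcal U^\dagger\mathcal V+\mathcal V^\dagger(i\omega-\mathcal L)^{-1}\mathcal V .
\end{align}
Thus $T$ is supported on $X$, and
\begin{equation}
\|T\|\le C(1+1/|\omega|),\qquad\|S\|\le2/|\omega| .
\label{TS}
\end{equation}
The term $G_0$ drops out of Eq.~(\ref{dF}) because ${\rm tr}J=0$. Since $G_0[f,h_0]G_0=[f,G_0]$, the summand becomes
\begin{equation}
j(\omega)={\rm tr}\big(T[f,G_0]J\big).
\end{equation}
As the box grows, the rows and columns of $G_0$ indexed by $X$ converge in norm. Any limit point of the finite matrix $T$ therefore obeys Eq.~(\ref{TS}), and we may estimate $j$ on the infinite lattice.

At high frequency we use the window. Conjugation by $(1+|\omega|/4)^{\pm x}$ changes $h_0$ by at most $|\omega|/2$ in norm. Entries of $G_0$ between sites $r$ columns apart are thus at most $(2/|\omega|)(1+|\omega|/4)^{-r}$ \cite{CT}. Only pairs on opposite sides of the window enter $j$, so
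\begin{equation}
|j(\omega)|\le C\,\frac{1+|\omega|}{\omega^2}\sum_{r>2L}r\,(1+|\omega|/4)^{-r}.
\end{equation}
For any fixed $\omega_0\in(0,1)$, the frequencies $|\omega|\ge\omega_0$ contribute an amount that vanishes as $L\to\infty$, uniformly in $\beta\ge1$.

At low frequency we use the auxiliary levels. The strip block of $G_0$ is the inverse of $i\omega+\mu-K$ plus a diagonal matrix. Hence $j={\rm tr}(\tilde S[f,K]J)$, where $\tilde S$ is the strip block of $S$. In every row and column of $S$, the entry on an auxiliary level is $\gamma_r/(i\omega)$ times the entry on its strip site. The bound on $\|S\|$ then gives
\begin{equation}
\|\Lambda^{1/2}\tilde S\Lambda^{1/2}\|\le2,\qquad\Lambda_r=|\omega|+\gamma_r^2/|\omega| .
\end{equation}

It remains to bound the trace norm of $\Lambda^{-1/2}[f,K]\Lambda^{-1/2}$. The commutator connects sites on one leg at distances $r,r'$ on opposite sides of the cut. After two integrations by parts, its entries are, up to sign, averages over $k$ of $K''(k)e^{\pm ik(r+r'-1)}/(r+r'-1)^2$. The phases are diagonal unitary factors. The matrix
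\begin{equation*}
(r+r'-1)^{-2}=\int_0^\infty d\xi\,\xi\,e^{-\xi(r+r'-1)}
\end{equation*}
is positive, so its trace norm is its trace, also with $\Lambda^{-1/2}$ on both sides. Equation~(\ref{zbound}) and $\Lambda_r\ge|\omega|^{1/4}\gamma_r^{3/4}$ give
\begin{equation}
|j(\omega)|\le C\|K''\|_1\sum_{r\ge1}\frac1{r^2\Lambda_r}\le C\gamma^{-3/4}|\omega|^{-3/4}.
\end{equation}
The frequencies $|\omega|<\omega_0$ thus contribute at most $C\gamma^{-3/4}\omega_0^{1/4}$. Choosing first $\gamma$ small, then $\omega_0$ small, and then $L$ large proves Eq.~(\ref{exchange}).

The exchange estimate allows us to remove defects from a quantum ladder. Consider a layout $(A|\Xi|B)$ in which the segment $\Xi$ is frozen and each cut is the center of a frozen, perfect window. By mirror symmetry, take the left window to be $P=P^+$ and the right one to be $P^\sigma$. Let $B^+=B$, and let $B^-$ be its mirror image. Introduce a long, frozen, perfect ladder centered on the right cut, whose free energy $F_P$ is the same for both signs. With $\approx$ denoting equality up to $\delta_L$, we have
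\begin{align}
F(A|\Xi|B)+F_P&\approx F(A|P|P)+F(P|\Xi|B),\nonumber\\
F(P|\Xi|B)+F_P&\approx F(P|\Xi|P^\sigma)+F(P|P|B^\sigma),\nonumber\\
F(A|P|B^\sigma)+F_P&\approx F(A|P|P)+F(P|P|B^\sigma),\nonumber\\
2F(P|\Xi|P^\sigma)&\approx F(P|\Xi|\Xi'|P)+F_P .
\end{align}
The second line uses $F(P^\sigma|P^\sigma|B)=F(P|P|B^\sigma)$. The fourth exchanges $(P|\Xi|P^\sigma)$ with its image under the rotation by $\pi$ about the center of the right cut. This rotation preserves each perfect pattern and maps $\Xi$ to $\Xi'$.

The layout $(P|\Xi|\Xi'|P)$ is completely frozen. It has $2b(\Xi)$ bad plaquettes and $n_s\le4|\Xi|$, where $|\Xi|$ counts columns. We take the auxiliary ladder long and then $\beta$ large, so that Eq.~(\ref{classical2}) applies with an error below $\delta_L$. Combining the four lines gives
\begin{equation}
F(A|\Xi|B)-F(A|P|B^\sigma)\ge\kappa b(\Xi)-8\lambda|\Xi|-4\delta_L .
\label{repair}
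\end{equation}
For given $\ell$ there are finitely many $\Xi$, so one threshold for $\beta$ serves them all. We now fix $L$ so that $4\delta_L\le\kappa/4$.

Next we bound the weight of a prescribed set of defects. Write $H_t=\sum_xH_x$, where $H_x$ contains rung $x$ and the two leg bonds from $x$ to $x+1$, so that $\|H_x\|\le6t$. For a set $D$ of plaquettes, put $D^*=D+\{-1,0,1\}$ and $H_D=H-\sum_{x\in D^*}H_x$. Let $\Pi_D$ project on the configurations in which all plaquettes of $D$ are bad. It commutes with $H_D$. We claim that there are $R$ and $\lambda$, independent of $\ell$, such that
\begin{equation}
{\rm Tr}\big(\Pi_De^{-\beta H_D}\big)\le e^{-\beta\kappa|D|/2}Z,\qquad Z={\rm Tr}\,e^{-\beta H},
\label{quantum}
\end{equation}
whenever $D$ is at least $R$ columns from the ends, $\beta\ge\beta_0(\ell)$, and the box is large enough.

Freeze the set $\Omega$ of columns within distance $R$ of $D$, for which $|\Omega|\le(2R+2)|D|$. The terms deleted from $H$ or $H_D$ have norm at most $C\lambda|\Omega|$. Take one of the at most $16^{|\Omega|}$ frozen configurations in which all of $D$ is bad. Each maximal interval $I$ of $\Omega$ contains a nonempty part $D_I$ of $D$, with a margin of $R$ columns on either side.

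If a margin contains $2L$ consecutive perfect columns, we use them as a window. Otherwise we overwrite its outermost $2L$ columns with a perfect pattern, at a cost of at most $C_1L$ with $C_1$ independent of $R$. The rest of that margin then contains at least $R/(2L)-1$ bad plaquettes. We choose $R$ to be a multiple of $2L$ with $\kappa[R/(2L)-1]\ge C_1L$, so that removing them repays this cost.

Applying Eq.~(\ref{repair}) between the two windows lowers $F$ by a net amount of at least $\frac34\kappa|D_I|-8\lambda|I|$. The mirror operation on $B$ preserves the frozen set and the bad plaquettes, so the intervals can be treated one after another. The final layout is one sector of the Hamiltonian with $\Omega$ frozen, and its partition function is at most $e^{\beta C\lambda|\Omega|}Z$. The left side of Eq.~(\ref{quantum}) is therefore at most
\begin{equation*}
16^{|\Omega|}\exp\!\big[\beta\big(C\lambda|\Omega|-\tfrac34\kappa|D|\big)\big]Z .
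\end{equation*}
Small $\lambda$ and large $\beta$ give the claim, with enough slack to return to a large finite box.

We can now prove Eq.~(\ref{main}), with $R_0=R+1$. Expanding in $H_t$ and tracing out the gas expresses $\langle s_is_j\rangle$ as an absolutely convergent sum over histories of the ladder atoms. We write $[\,\cdot\,]$ for the normalized sum. Fermion signs make its weights indefinite, so it is not a probability.

Divide imaginary time into $n$ slices of length $\tau\in[t^{-1/4},2t^{-1/4}]$. A \emph{cell} is a plaquette $x$, at least $R$ columns from the ends, together with a slice. The cell is bad if $H_{x-1}$, $H_x$ or $H_{x+1}$ acts during the slice, or if the plaquette is bad at its start. For any set $\mathcal B$ of cells and any function $O$ of the ladder occupations at time zero, we show that
\begin{equation}
\big|[O\,1_{\mathcal B\ \rm bad}]\big|\le\|O\|\,\eta^{|\mathcal B|},\qquad\eta\le Ct^{1/4}.
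\label{cells}
\end{equation}

Let $D_0$ be the plaquettes of $\mathcal B$ in one slice. Classify the histories in that slice by the set $E\subset D_0^*$ of indices $x$ for which $H_x$ acts. There are at most $8^{|D_0|}$ such sets. The plaquettes of $D=D_0\setminus E^*$ are undisturbed and must be bad, and $|D|+3|E|\ge|D_0|$.

The histories with given $E$ sum to $\Pi_D$ times the part of the Dyson series about $H_{D_0}$ in $\sum_{x\in E}H_x$ that contains every $H_x$, $x\in E$. All factors commute with $\Pi_D$. By H\"older's inequality for traces and Eq.~(\ref{quantum}), the Schatten $n$-norm of this operator is at most
\begin{align}
&(e^{6t\tau}-1)^{|E|}\big({\rm Tr}\,\Pi_De^{-\beta H_{D_0}}\big)^{1/n}\nonumber\\
&\qquad\le(e^{6t\tau}-1)^{|E|}\,e^{18t\tau|D_0|-\kappa\tau|D|/2}\,Z^{1/n}.
\end{align}
Summing over $E$ and applying H\"older's inequality to the $n$ slices gives Eq.~(\ref{cells}) for small $t$, with
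\begin{equation*}
\eta=8e^{18t\tau}\max\big\{e^{-\kappa\tau/2},(e^{6t\tau}-1)^{1/3}\big\}.
\end{equation*}

Arrange the cells in a rectangle with time zero in the middle row, and choose cells of that row containing $i$ and $j$. If a nearest-neighbor path of good cells joins them, then $s_is_j=1$. Call a maximal set of bad cells connected through edges or corners a \emph{cluster}. When there is no good path, a single cluster $\mathcal C$ meets every path between the two cells, because minimal separating sets in a rectangular grid are connected through edges or corners \cite{Timar}.

In particular, $\mathcal C$ contains a cell on the segment joining the two endpoints. Either that cell is within distance $|\mathcal C|$ of an endpoint, or $|\mathcal C|\ge n/2-1$. Otherwise the square of half-width $|\mathcal C|$ around it would provide a detour. Let $\mathcal D$ be the family of connected sets with this property, and let $I_{\mathcal C}$ indicate that $\mathcal C$ is a cluster. For every history,
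\begin{equation}
1-s_is_j=(1-s_is_j)\Big(1-\prod_{\mathcal C\in\mathcal D}(1-I_{\mathcal C})\Big).
\end{equation}

We expand the product. A nonzero term requires disjoint sets, of total size $k$ say, to be bad, and at most $8k$ neighboring cells to be good. Writing $1_{\rm good}=1-1_{\rm bad}$ and using Eq.~(\ref{cells}) bounds the term by $2\eta^k(1+\eta)^{8k}$. At most $(8e)^k$ connected sets of size $k$ contain a given cell. With $\rho=8e\eta(1+\eta)^8$, we obtain $1-\langle s_is_j\rangle\le2(e^\Sigma-1)$, where
\begin{equation}
\Sigma=\sum_{k\ge1}2(k+1)\rho^k+\ell\sum_{k\ge n/2-1}\rho^k .
\end{equation}
For small $t$, the first sum is $O(t^{1/4})$ and the second vanishes as $\beta\to\infty$. This completes the proof of Eq.~(\ref{main}).

The converse is shorter. At $\mu=\mu_l=v=0$ and without hopping, the energy relative to $s\equiv0$ is
\begin{equation*}
-\int\frac{d\omega}{\pi}\ln|\det(1+\Gamma s)|+\frac U2\sum_is_i^2 .
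\end{equation*}
The diagonal entries of $(1+\Gamma s)^\dagger(1+\Gamma s)$ are $1+s_i^2V^2\overline{|g|^2}$. By Hadamard's inequality, this energy is at least $\kappa_+\sum_is_i^2$, with $\kappa_+=(U-U_+)/2$. Thus, as $\beta\to\infty$, the operator $H'=H-H_t-\kappa_+\sum_is_i^2$ has the same free energy as $H-H_t$, which is within $\|H_t\|$ of $F(H)$. The Peierls-Bogoliubov inequality $F(H')\le F(H)+\langle H'-H\rangle$ then gives $\kappa_+\sum_i\langle s_i^2\rangle\le2\|H_t\|+o(1)$. Since $\|H_t\|\le6\ell t$, Eq.~(\ref{converse}) follows.

Equations~(\ref{main}) and (\ref{converse}) locate the phase boundary for a half-filled gas. As $t\to0$, the order parameter tends to one for $U<U_-$ and to zero for $U>U_+$. Dominated convergence in Eq.~(\ref{Upm}) gives
\begin{equation}
U_\pm\sim2\chi V^2\quad(V\to0),\qquad U_\pm\sim2|V|\quad(|V|\to\infty).
\end{equation}
The second limit follows by scaling $\omega$ with $|V|$ and using $|g|\le1/|\omega|$. In the first, $\chi=\int\frac{d\omega}{2\pi}\overline{|g|^2}$ is the staggered susceptibility of the gas on the ladder, per spin.

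This constant can be evaluated analytically. The average of $|g|^2$ over the two signs is $(1+|z|^2)/|\Delta|^2$, and the substitution $z=e^{-\xi-i\varphi}$ has Jacobian $|\Delta|^2$ in the $w$ plane. The $\varphi$ integral gives the complete elliptic integral $\mathsf K$ of modulus ${\rm sech}\,\xi$, and Landen's transformation yields
\begin{align}
\chi&=\frac2{\pi^2}\int_0^\infty d\xi\,e^{-\xi}\,\mathsf K({\rm sech}\,\xi)\nonumber\\
&=\frac1\pi\sum_{n\ge0}\frac{\binom{2n}{n}^2}{16^n}\Big(\frac1{4n+1}+\frac1{4n+3}\Big)\simeq0.48 .
\end{align}
At weak coupling the boundary is therefore $U_l\simeq0.96\,U_{cl}^2/t_c$.

Case (a) shows that the CDW predicted near nesting in Ref.~\cite{Huang} survives all higher-order and retarded processes when the ladder hopping is small. Case (b) shows that its suppression by doping the gas does not persist at strong coupling. There the ladder binds gas atoms on one sublattice, and their virtual hopping favors the checkerboard by $t_c^2/|U_{cl}|$ per bond at any $\mu_{2D}$.

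The proof requires $t$ to be small compared with the mediated interaction, whereas the RG analysis assumes the opposite ordering, and we have not estimated $\lambda$. It does not cover the doped ladder and its superconducting phases, an uncompensated potential $v=V$, or the interval $U_-\le U\le U_+$ outside case (b). Above $U_+$ it bounds the order parameter but does not show that it vanishes at finite $t$.

In conclusion, we have proved that a free 2D Fermi gas induces long-range CDW order in an embedded two-leg ladder with small hopping, without expanding in the inter-species coupling or neglecting retardation. The order breaks the mirror symmetry between the legs and is stable against small changes of both chemical potentials. It appears at arbitrarily weak coupling near half filling of the gas and at every filling for strong coupling. For a half-filled gas, its boundary is determined asymptotically in both limits.

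\end{document}
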